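\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\SA}{{\mathcal{A}}}
\newcommand{\SB}{{\mathcal{B}}}
\newcommand{\SH}{{\mathcal{H}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
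\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[On loop spaces of K\"ahler manifolds]{On rationality of the loop space series of K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serre asked whether the loop space of a simply connected finite complex has a
rational Poincar\'e series. We answer this question in the negative for compact
K\"ahler manifolds. For every $n\geq 4$ we construct a simply connected smooth
complex projective variety of dimension $n$ for which the series is
transcendental. The exponential growth rate of its rational homotopy groups is
a transcendental number. The same holds for some simply connected compact
Sasakian manifold of dimension $2n+1$.

More generally, the Hilbert series of every quadratic algebra over $\QQ$ occurs,
up to a fractional linear transformation with coefficients in $\QQ(t)$, as the
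loop space series of a projective fourfold.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article is concerned with the rational homotopy groups of compact K\"ahler
manifolds. For a simply connected finite complex $X$, knowing the ranks of these
groups is the same as knowing the \emph{loop space series}
$$
P_X(t)\,=\,\sum_{i\geq 0}\dim H_i(\Omega X;\QQ)\,t^i\, .
$$
Serre asked whether $P_X$ is always a rational function. Anick \cite{An} found a
four-dimensional complex for which it is not (see also \cite{LR}). Later,
B\o gvad \cite{Bo} found Poincar\'e duality algebras with transcendental
Poincar\'e series, and Roos \cite{R3} found irrational series attached to
complements of hyperplane arrangements.

These examples leave open the case of compact K\"ahler manifolds. By the theorem
of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}, the series of such a
manifold is determined by its cohomology ring. That ring cannot be prescribed
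freely, as it obeys the hard Lefschetz theorem and the Hodge--Riemann relations.
The series is known to be rational for many simply connected K\"ahler manifolds,
for instance:
\begin{itemize}
\item all surfaces, and all flag manifolds,
\item complete intersections in projective space \cite{Ba,Nei},
\item smooth projective toric varieties, as a consequence of \cite{Bac},
\item manifolds with Koszul cohomology ring, such as $\overline{M}_{0,n}$ \cite{Do}.
\end{itemize}
We know of no earlier K\"ahler example with irrational series. So the following
questions arise.
\begin{enumerate}
\item Is $P_X$ rational for every simply connected compact K\"ahler manifold
$X$, or at least for every projective one?
\item If not, which series occur?
\item Is the growth rate $\gamma(X)=\limsup_i\,(\rank\pi_i(X))^{1/i}$ always an
algebraic number?
\end{enumerate}
We answer all three, the second up to rational transformations. Our main result
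is the following (Theorem \ref{thm:main}):

{\it Let $Q$ be a quadratic algebra over $\QQ$ with Hilbert series $Q(t)$. For
every $n\geq 4$ there are a simply connected smooth complex projective variety
$X$ of dimension $n$, and $\alpha,\beta\in\QQ(t)$ with $\beta\neq 0$, such that
$1/P_X(t)=\alpha(t)+\beta(t)\,Q(t)$.}

In Section \ref{sec:examples} we deduce negative answers to (1) and (3)
(Theorem \ref{thm:transcendental}):

{\it For every $n\geq 4$ there are a simply connected smooth projective variety
of dimension $n$, and a simply connected compact regular Sasakian manifold of
dimension $2n+1$, whose loop space series are transcendental functions and whose
growth rates are transcendental numbers.}

Moreover, projective fourfolds realize the series of all simply connected finite
complexes, up to fractional linear transformations over $\QQ(t)$ (Corollary
\ref{cor:all}). The only complex dimension in which we leave (1) undecided is
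three.

The idea of the proof comes from the work of Biswas, Fern\'andez, Mu\~noz and
Tralle \cite{BFMT} on Sasakian manifolds. They make the K\"ahler class exact by
adjoining a generator of degree one to the cohomology ring. The hard Lefschetz
property then leaves no room for Massey products of order four or more, but
triple products can survive. We use both halves of this observation. In Section
\ref{sec:loops} a similar lack of room reduces the loop space series of a
fourfold to the cokernel of one square matrix, which records the products
$H^2\otimes H^3\to H^5$. In Section \ref{sec:lefschetz} we eliminate a Lefschetz
class from this matrix. What remains is a matrix of triple Massey products of a
Sasakian $5$-manifold, and we show that it can encode any quadratic algebra. The
varieties are built in Section \ref{sec:fourfolds}.

Two further ideas are borrowed from local algebra. Proposition
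\ref{prop:formula} is a variant of the formula of L\"ofwall and Roos for rings
whose maximal ideal has cube zero \cite{Lo,R1}. The use of modules over a tensor
product of two free algebras as a source of irrational series goes back to
Jacobsson \cite{Ja} and Roos \cite{R2}.

\section{Formal manifolds and loop spaces}\label{sec:loops}

Homology and cohomology have real coefficients from now on. Tensor products of
graded algebras follow the sign rule, so that odd elements of different factors
anticommute. The Hilbert series of a graded vector space $N$ is written $N(t)$.
For Lie models we refer to \cite[Part IV]{FHT}.

Let $X$ be a simply connected compact K\"ahler manifold. Since $X$ is formal
\cite{DGMS}, it has a Lie model $\LL=(\LL(V),\partial)$, where $\LL(V)$ is the free
graded Lie algebra on $V=s^{-1}\widetilde H_*(X)$ and $\partial$ is the quadratic
differential dual to the cup product. The enveloping algebra $U\LL$ is the tensor
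algebra on $V$, and $P_X$ is the Hilbert series of $H(U\LL)$.

Let $U$ be the tensor algebra on $H_2(X)$, placed in degree one, modulo the ideal
generated by the image of the coproduct $H_4(X)\to H_2(X)\otimes H_2(X)$. It is
the enveloping algebra of a graded Lie algebra $L$ with the same presentation.
Fix a basis $\{\xi\}$ of $H^2(X)$, with dual basis $\{\xi^\vee\}$. We consider the
complex of left $U$-modules
\begin{equation}\label{eqn:K}
K\,=\,U\otimes H_*(X)\, ,\qquad
d(u\otimes z)\,=\,\sum_\xi u\,\xi^\vee\otimes(\xi\cap z)\, .
\end{equation}
Let $\SH_p$ be its homology at $U\otimes H_p(X)$, graded by the degree in $U$.
The presentation of $U$ gives $\SH_0=\RR$ and $\SH_2=0$. As $H_1(X)=0$, the module
$\SH_3$ is the cokernel of $d\colon U\otimes H_5(X)\to U\otimes H_3(X)$.

\begin{proposition}\label{prop:formula}
Let $X$ be a simply connected compact K\"ahler manifold of complex dimension
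four, with Betti numbers $b_i$. Suppose that $\Ext^i_U(\RR,U)=0$ for $i=0,1$, in
the category of right modules. Then
\begin{equation}\label{eqn:free}
P_X(t)\,=\,\frac{U(t)}{1-D(t)}\, ,\qquad
D(t)\,=\,t^2\SH_3(t)+t^3\SH_4(t)+t^4\SH_5(t)\, .
\end{equation}
Moreover, with $\chi(t)=1-b_2t+b_4t^2-b_2t^3+t^4$,
\begin{equation}\label{eqn:formula}
\frac{1}{P_X(t)}\,=\,\frac{1+t}{U(t)}-t\chi(t)+b_3t^3(1-t)
-t^2(1+t)\,\frac{\SH_3(t)}{U(t)}\, .
\end{equation}
\end{proposition}

\begin{proof}
The right module $\RR$ has a free resolution which begins with
$H_4(X)\otimes U\to H_2(X)\otimes U\to U$. Applying $\Hom_U(-,U)$ gives
$$
U\,\too\, U\otimes H^2(X)\,\too\, U\otimes H^4(X)\, .
$$
Poincar\'e duality identifies this with the part
$U\otimes H_8\to U\otimes H_6\to U\otimes H_4$ of $K$. So the hypothesis says that
$\SH_8=\SH_6=0$. Also $H_7(X)=0$. Hence, for $p>0$, we have $\SH_p=0$ unless
$p\in\{3,4,5\}$.

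We give $\LL$ a second grading, called the \emph{level}, in which
$s^{-1}H_p(X)$ has level $p-2$. The differential lowers the level by two. Sending
the generators of positive level to zero defines a surjection of differential
Lie algebras $\LL\to(L,0)$. Let $\II$ be its kernel. It is a free Lie algebra,
being a subalgebra of one. The relation module sequence of the presentation
$L=\LL/\II$ is an exact sequence of complexes
$$
0\,\too\,\II/[\II,\II]\,\too\, U\otimes V\,\too\, U\,\too\,\RR\,\too\, 0\, .
$$
Here $U\otimes V=U\otimes_{U\LL}(U\LL)_+$, where $(U\LL)_+$ is the augmentation
ideal. The mapping cone of $U\otimes V\to U$ is $K$, up to signs that do not
affect homology. Therefore
$$
W\,:=\,H(\II/[\II,\II])\,\cong\,\SH_3\oplus\SH_4\oplus\SH_5\, ,
$$
where $\SH_p$ lies in level $p-2$ and its degree is raised by $p-1$. In
particular $W(t)=D(t)$.

Filter $U\II$ by the powers of its augmentation ideal. This filtration is finite
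in each degree. Since $\II$ is free, we get a multiplicative spectral sequence
whose $E^1$ term is the tensor algebra on $W$. A differential $d^r$, $r\geq 1$,
sends an element of $W$ to a sum of words of length $r+1$ and of level at most
$3-2=1$. But a word of length at least two has level at least two. So, by
induction on $r$, all the $d^r$ vanish, and $H(U\II)$ has Hilbert series
$1/(1-D)$.

The algebra $L$ is generated by images of cycles of $\LL$. Hence
$0\to H(\II)\to H(\LL)\to L\to 0$ is exact. Homology commutes with enveloping
algebras in characteristic zero, so \eqref{eqn:free} follows from the
Poincar\'e--Birkhoff--Witt theorem.

Finally, $K$ is the direct sum of its parts with $p$ even and with $p$ odd.
Taking Euler characteristics in each part, and using $b_5=b_3$, we obtain
$$
\chi(t)\,U(t)\,=\,1+t^2\SH_4(t)\, ,\qquad
b_3(1-t)\,U(t)\,=\,\SH_3(t)-t\,\SH_5(t)\, .
$$
Substituting in \eqref{eqn:free} gives \eqref{eqn:formula}.
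\end{proof}

\section{The hard Lefschetz property and quadratic algebras}\label{sec:lefschetz}

By Poincar\'e duality, $\SH_3$ is the cokernel of a square matrix with entries
in $U_1$. The coefficient of $\xi^\vee$ is the matrix of the form
$(\alpha,\beta)\mapsto\int_X\xi\alpha\beta$ on $H^3(X)$. If $\xi$ has the hard
Lefschetz property on $H^3(X)$, this coefficient is invertible, and we can use
it to eliminate $\xi^\vee$.

For an algebra $U$ we view $U^a$ as the left module of row vectors. Matrices act
on the right.

\begin{lemma}\label{lem:lefschetz}
Let $U=\bigwedge(h)\otimes U'$, with $|h|=1$, and let $\theta$ be an $a\times a$
matrix with entries in $U'_1$. Then
$$
U^a/\,U^a(h\Id+\theta)\,\cong\,(U')^a/\,(U')^a\theta^2
$$
as graded vector spaces.
\end{lemma}

\begin{proof}
Define a surjection $U^a\to(U')^a$ by $u_0+u_1h\mapsto u_0-u_1\theta$, where
$u_0,u_1\in(U')^a$. Its kernel is $(U')^a(h\Id+\theta)$. Since $h^2=0$ and
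$h\theta=-\theta h$, we have $u_1h(h\Id+\theta)=-u_1\theta h$, and this element is
sent to $u_1\theta^2$.
\end{proof}

\begin{remark}\label{rem:massey}
Our matrices will come from a projective surface $Z$ with a hyperplane class
$h$. In this situation $\theta^2$ has a geometric meaning. The Sasakian circle
bundle over $Z$ with Euler class $h$ has the model
$(H^*(Z)\otimes\bigwedge(y),\,dy=h)$ used in \cite{BFMT}. For $\xi\in H^2(Z)$, the
hard Lefschetz theorem defines an endomorphism $\theta_\xi$ of $H^1(Z)$ by
$h\,\theta_\xi\alpha=\xi\alpha$. Thus $\xi\alpha=d(y\,\theta_\xi\alpha)$. If
$\xi'\xi=c\,h^2$, then the triple Massey product $\langle\xi',\xi,\alpha\rangle$ is
represented by
$$
\pm\, y\,h\,(\theta_{\xi'}\theta_\xi-c)\,\alpha\, .
$$
So the coefficients $\theta_{\xi'}\theta_\xi$ of $\theta^2$ compute triple Massey
products. The commutator $BF-FB$ below records differences
$\langle\xi',\xi,\alpha\rangle-\langle\xi,\xi',\alpha\rangle$ of such
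representatives.
\end{remark}

For a finite set $\SA$, let $T_\SA$ be the associative algebra generated by the
letters $x\in\SA$, of degree one, with the relations $x^2=0$. It has a basis of
\emph{reduced words}, those in which no two consecutive letters are equal. If
$\SA$ has $m$ letters, then $T_\SA(t)=(1+t)/(1-(m-1)t)$. The reduced words which
end (or begin) with a given letter have generating function $t\,T_\SA(t)/(1+t)$.
Note that $ux=0$ if and only if all the words occurring in $u$ end with $x$.

\begin{definition}\label{def:system}
A \emph{system} consists of two disjoint finite alphabets $\SA$ and $\SB$, each
with at least two letters, two disjoint non-empty finite sets $S$ and $R$, and a
pair $(\ell_\rho,b_\rho)$ for each $\rho\in R$. Here $b_\rho\in\ZZ^S$, and
$\ell_\rho$ is an element of $T=T_\SA\otimes T_\SB$ of the form $x$, $y$ or $x+y$,
with $x\in\SA$ and $y\in\SB$. We require that:
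\begin{enumerate}
\item every letter occurs in some $\ell_\rho$,
\item for every standard basis vector $v$ of $\ZZ^S$, there are two different
letters $x,x'\in\SA$ such that $(x,v)$ and $(x',v)$ are among the pairs.
\end{enumerate}
The \emph{module} of the system is $N=T^S/\sum_\rho T\,\ell_\rho b_\rho$.
\end{definition}

We attach to a system some square matrices indexed by $S\sqcup R$, of size
$a=|S|+|R|\geq 3$. Let $B$ be the symmetric matrix in which
$B_{\rho\sigma}=B_{\sigma\rho}$ is the $\sigma$-coordinate of $b_\rho$, for
$\rho\in R$ and $\sigma\in S$, and the other entries are zero. Then $B\neq 0$, and
$B$ has zero diagonal. For a letter $x\in\SA\cup\SB$, let $R_x$ be the set of those
$\rho$ for which $x$ occurs in $\ell_\rho$, and let $\pi_x$ be the diagonal
projection onto the coordinates in $R_x$. Put
$$
F\,=\,\sum_{x\in\SA\cup\SB}x\,\pi_x\, .
$$
This is the diagonal matrix with entries $\ell_\rho$ on $R$ and $0$ on $S$.

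\begin{lemma}\label{lem:cokernel}
Let $U=\bigwedge(h,g,e)\otimes T$, with $h,g,e$ of degree one. Then the Hilbert
series of $U^a/\,U^a(h\Id+gB+F)$ is
$$
(1+t)\Big(a\,T(t)+t\,\big(|R|-|S|\,t\big)\,T(t)+t\,N(t)\Big)\, .
$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:lefschetz} to $\theta=gB+F$. We have $\ell_\rho^2=0$ for all
$\rho$, because letters of different alphabets anticommute. So $F^2=0$ and
$\theta^2=g(BF-FB)$. The quotient is therefore isomorphic to
$$
\textstyle\bigwedge(e)\otimes\big(T^a\,\oplus\, g\cdot T^a/\,T^a(BF-FB)\big)\, .
$$
The row of $BF-FB$ with index $\rho\in R$ is $-\ell_\rho b_\rho\in T^S$. The row
with index $\sigma\in S$ is $(B_{\sigma\rho}\ell_\rho)_\rho\in T^R$. Hence the
cokernel of $BF-FB$ is the direct sum of $N$ and of the cokernel of
$$
T^S\,\too\, T^R\, ,\qquad
(u_\sigma)\,\longmapsto\,\Big(\sum_\sigma u_\sigma B_{\sigma\rho}\,\ell_\rho\Big)_\rho\, .
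$$
If $(u_\sigma)$ is in the kernel of this map, then condition (2) gives
$u_\sigma x=u_\sigma x'=0$ for two different letters of $\SA$, so $u_\sigma=0$.
Thus the map is injective, and its cokernel has Hilbert series
$(|R|-|S|\,t)\,T(t)$.
\end{proof}

A \emph{quadratic algebra} is a graded associative algebra with finitely many
generators, of degree one, and with relations of degree two.

\begin{proposition}\label{prop:encode}
For every quadratic algebra $Q$ over $\QQ$ there is a system whose module
satisfies $\,t\,N(t)-2\,Q(t)\in\QQ(t)$.
\end{proposition}

\begin{proof}
We first rewrite $N$ as a bimodule. Let $u\in T_\SA$ and $w\in T_\SB$ be words, let
$\bar w$ be the word $w$ read backwards, and let $v\in\RR^S$. Put
$$
u\,[v]\,w\,:=\,(-1)^{j(j+1)/2}\,(u\otimes\bar w)\,v\,\in\, T^S\, ,\qquad j=|w|\, .
$$
With this sign, $(u\otimes\bar w)(x+y)v=\pm\,(ux[v]w-u[v]yw)$. Hence $N$ is the
$T_\SA$-$T_\SB$-bimodule generated by the symbols $[v]$, with the relation
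$$
x[v]=0\, ,\qquad [v]y=0\, ,\qquad\text{or}\qquad x[v]=[v]y
$$
for each pair $(x,v)$, $(y,v)$ or $(x+y,v)$, respectively.

Let $Q$ have generators $z_1,\ldots,z_m$ and relations
$q_r=\sum_{i,j}c^r_{ij}z_iz_j$, with $c^r_{ij}\in\ZZ$. We may assume that
$m\geq 2$. Indeed, adding a generator whose products with all generators vanish
only adds $t$ to $Q(t)$. In what follows $1\leq i,j\leq m$ and $\eps\in\ZZ/2$. We
call $\eps$ the \emph{parity}. Take
$$
\SA=\{x_i^\eps\}\, ,\qquad \SB=\{y_i^\eps\}\cup\{y_0\}\, ,\qquad
S=\{v_i^\eps\}\cup\{p_{ri}^\eps\}\, ,
$$
and impose the following relations, for all values of the indices:
\begin{align}
&x_i^\eps[v_j^\eps]=0\, ,\qquad [v_i^\eps]y_j^\eps=0\, ,\qquad
 [v_i^\eps]y_0=0\, ,\label{r1}\\
&x_i^\eps[v]=[v]y_j^{\eps+1}\quad\text{for}\quad v=v_i^\eps+v_j^{\eps+1}\, ,\label{r2}\\
&x_j^\eps[p_{ri}^\eps]=0\, ,\label{r3}\\
&x_i^\eps[v]=[v]y_0\quad\text{for}\quad
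 v=p_{ri}^\eps+\textstyle\sum_jc^r_{ij}v_j^{\eps+1}\, ,\label{r4}\\
&[\textstyle\sum_ip_{ri}^\eps]\,y_0=0\, .\label{r5}
\end{align}
This is a system, by \eqref{r1} and \eqref{r3}. In the presence of these two
families, \eqref{r2} and \eqref{r4} are equivalent to
\begin{align}
x_i^\eps[v_j^{\eps+1}]\,&=\,[v_i^\eps]y_j^{\eps+1}\, ,\label{r2b}\\
\textstyle\sum_jc^r_{ij}\,x_i^\eps[v_j^{\eps+1}]\,&=\,[p_{ri}^\eps]y_0\, .\label{r4b}
\end{align}

Let $N_0$ be the bimodule generated by the $[v_i^\eps]$, subject to \eqref{r1}
and \eqref{r2b}. Call a monomial $u[v_i^\eps]w$ \emph{alternating} if it does not
contain $y_0$ and the parities of its consecutive symbols alternate. The
relation \eqref{r2b} moves the bracket across an alternating pair of symbols
without changing the sequence of indices. A non-alternating monomial vanishes in
$N_0$: move the bracket to the nearest place where alternation fails, and apply
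\eqref{r1}. Conversely, send an alternating monomial with lower indices
$i_1,\ldots,i_k$ and first parity $\eps$ to $(z_{i_1}\cdots z_{i_k},\eps)$, and send
the other monomials to zero. This respects \eqref{r1}, \eqref{r2b} and the
relations of $T_\SA$ and $T_\SB$. Hence $N_0$ is the sum of two copies of the
augmentation ideal of $\RR\langle z_1,\ldots,z_m\rangle$, with degrees lowered by
one.

Let $N_1$ be the bimodule generated by the $[p_{ri}^\eps]$, subject to
\eqref{r3}. It has as a basis the monomials $u[p_{ri}^\eps]w$, where $u$ and $w$ are
reduced and $u$ does not end with a letter of parity $\eps$. Write
$N_1=N_1'\oplus N_1''$, where $N_1'$ is spanned by the basis elements in which $w$
begins with $y_0$, and $N_1''$ by the others. The series $N_1''(t)$ is rational.

The module $N$ is the quotient of $N_0\oplus N_1$ by \eqref{r4b} and \eqref{r5}.
Multiply \eqref{r4b} by a reduced word $u$ on the left and a reduced word $w$ on
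the right. If $u$ ends with a letter of parity $\eps$, or if $w$ begins with $y_0$,
then both sides are already zero. In the remaining cases the right-hand side
runs exactly once through the basis of $N_1'$. So \eqref{r4b} just expresses this
basis in terms of $N_0$. The consequences of \eqref{r5} then become
$$
u\,\Big(\sum_{i,j}c^r_{ij}\,x_i^\eps[v_j^{\eps+1}]\Big)\,w\,=\,0\, .
$$
The left-hand sides span the two-sided ideal generated by the $q_r$ in each of
the two summands of $N_0$. Therefore $N(t)=2\,(Q(t)-1)/t+N_1''(t)$.
\end{proof}

\section{Projective fourfolds with prescribed loop space series}\label{sec:fourfolds}

\begin{theorem}\label{thm:main}
Let $Q$ be a quadratic algebra over $\QQ$, and let $n\geq 4$. Then there are a
simply connected smooth complex projective variety $X$ of dimension $n$, and
$\alpha,\beta\in\QQ(t)$ with $\beta\neq 0$, such that
$$
\frac{1}{P_X(t)}\,=\,\alpha(t)+\beta(t)\,Q(t)\, .
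$$
\end{theorem}

For the proof we have to realize the matrices of Section \ref{sec:lefschetz} by
cup products. This is done in Proposition \ref{prop:realize} below. We use the
following form of Bertini's theorem (see \cite{KA}).

\begin{lemma}\label{lem:bertini}
Let $C$ be a smooth curve, possibly disconnected, in a connected smooth
projective variety of dimension $m\geq 3$, and let $\mathcal L$ be an ample line
bundle. For all large $d$, the zero scheme of $m-2$ general sections of
$\mathcal I_C\otimes\mathcal L^d$ is a smooth connected surface.
\end{lemma}

\begin{proof}
Take $d$ so that the sheaf is globally generated. Off $C$, the usual Bertini
theorem applies. Along $C$, the differentials of the sections are $m-2$ general
sections of a globally generated bundle of rank $m-1$. They become dependent
only in codimension two, hence nowhere on $C$. The surface is connected because
it is a complete intersection of ample divisors.
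\end{proof}

Given a symmetric $a\times a$ matrix $M$, we say that a skew form on a space with
basis $p_1,q_1,\ldots,p_a,q_a$ has \emph{type $M$} if it takes the value
$M_{\mu\nu}$ on $(p_\mu,q_\nu)$ and vanishes on all $(p_\mu,p_\nu)$ and
$(q_\mu,q_\nu)$.

\begin{proposition}\label{prop:realize}
For every system there are a simply connected smooth projective fourfold $X$, a
basis $\{h,g,e\}\cup\SA\cup\SB$ of $H^2(X)$ and a basis
$p_1,q_1,\ldots,p_a,q_a$ of $H^3(X)$ with the following properties.
\begin{enumerate}
\item The kernel of $\Sym^2H^2(X)\to H^4(X)$ is spanned by the products $xx'$ of
two different letters of the same alphabet.
\item For $\xi=h,\,g,\,e$ and $x\in\SA\cup\SB$, the form
$(\alpha,\beta)\mapsto\int_X\xi\alpha\beta$ on $H^3(X)$ has type $\Id$, $B$, $0$ and
$\pi_x$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a surface.} Let $E$ be an elliptic curve and $A=E^a$, with factors
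indexed by $S\sqcup R$. Let $p_\nu,q_\nu\in H^1(A)$ be pulled back from a positively
oriented integral basis of $H^1(E)$ by the $\nu$-th projection. For a symmetric
integer matrix $G$, the class
$$
\omega_G\,=\,\sum_{\mu,\nu}G_{\mu\nu}\,p_\mu q_\nu
$$
is the class of a line bundle, which is ample if $G$ is positive definite. Put
$\omega=\omega_{\Id}$. Expanding the product shows that
\begin{equation}\label{eqn:type}
(\alpha,\beta)\,\longmapsto\int_A\omega^{a-2}\omega_G\,\alpha\beta
\quad\text{has type}\quad (a-2)!\,\big((\tr G)\Id-G\big)\, .
\end{equation}

For each letter $x$, let $C_x$ be a smooth connected curve in the abelian
subvariety $E^{R_x}\subset A$ which is a complete intersection of divisors of
class $3\omega$. (If $|R_x|=1$, then $C_x=E^{R_x}$.) The form
$\int_{C_x}\alpha\beta$ has type $c_x\pi_x$, with $c_x>0$. Since $a\geq 3$, we can
translate these curves so that they are pairwise disjoint.

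By Lemma \ref{lem:bertini}, there is a smooth surface $Z\subset A$ which contains
all the $C_x$ and is a complete intersection of divisors of class $d\omega$. The
Lefschetz hyperplane theorem gives $H^1(Z)=H^1(A)$. The canonical class of $Z$ is
$(a-2)d\,\omega$. We take $d$ so large that $C_x^2<0$ for all $x$, which is possible
by the adjunction formula.

Choose an integer $\lambda$ such that $G=\lambda\Id-B$ is positive definite. Choose
two embeddings of $Z$ in $\PP^5$ whose hyperplane classes $h_Z$ and $g_Z$ are
positive multiples of $\omega$ and $\omega_G$. By \eqref{eqn:type}, the forms
$\int_Z\xi\alpha\beta$ on $H^1(Z)$, for $\xi=h_Z$, $g_Z$ and $[C_x]$, have as types
positive multiples of
\begin{equation}\label{eqn:types}
\Id\, ,\qquad (a-1)\lambda\Id+B\, ,\qquad \pi_x\, .
\end{equation}

The classes $h_Z$, $g_Z$, $[C_x]$ are linearly independent in $H^2(Z)$. Indeed,
suppose that $c\,h_Z+c'g_Z=\sum m_x[C_x]$. The off-diagonal entries in
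\eqref{eqn:types} give $c'=0$. Then $c^2h_Z^2=\sum m_x^2C_x^2$, which forces $c=0$ and
all $m_x=0$.

\smallskip
\emph{Step 2: an ambient variety.} Use the first embedding $Z\subset\PP^5$. For
$x\in\SA$, let $\Sigma_x\subset\PP^5$ be cut out by three general hypersurfaces of
large degree containing $C_x$. By Lemma \ref{lem:bertini} it is a smooth surface,
and $H^1(\Sigma_x)=0$.

Three general sections of a globally generated line bundle on a surface have no
common zero. Applying this to $\mathcal O_Z(-C_x)$, twisted by the degree of the
hypersurfaces, we see that $\Sigma_x\cap Z=C_x$ as schemes. In particular
$\Sigma_x$ misses the other curves $C_{x'}$. Applying the same fact on the surfaces
already chosen, we can take the $\Sigma_x$ to be pairwise disjoint.

Let $Y_\SA$ be the blow-up of $\PP^5$ along all the $\Sigma_x$. Denote the
hyperplane class by $h$, and the class of the exceptional divisor over $\Sigma_x$
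by $x$. The centres have codimension three, so $H^3(Y_\SA)=0$ and
$$
H^4(Y_\SA)\,=\,\RR\,h^2\,\oplus\,\bigoplus_{x\in\SA}
\big(H^2(\Sigma_x)\,x\,\oplus\,\RR\,x^2\big)\, .
$$
Thus $h^2$, the $hx$ and the $x^2$ are linearly independent, while $xx'=0$ for
$x\neq x'$. Since $\Sigma_x\cap Z$ is the Cartier divisor $C_x$, the embedding of $Z$
lifts to $Y_\SA$, and $x|_Z=[C_x]$.

Define $Y_\SB$ in the same way from the second embedding and the alphabet $\SB$,
and call its hyperplane class $g$. Then $Z$ embeds diagonally in the tenfold
$Y=Y_\SA\times Y_\SB$. The classes $h$, $g$ and the letters form a basis of
$H^2(Y)$. By Step 1, the restriction $H^2(Y)\to H^2(Z)$ is injective.

\smallskip
\emph{Step 3: the fourfold.} Let $\widetilde Y$ be the blow-up of $Y$ along $Z$. Let
$j\colon\widetilde Z\to\widetilde Y$ be the inclusion of the exceptional divisor, and
let $e$ be its class. Then
\begin{gather*}
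H^2(\widetilde Y)=H^2(Y)\oplus\RR\,e\, ,\qquad H^3(\widetilde Y)=j_*H^1(Z)\, ,\\
H^4(\widetilde Y)=H^4(Y)\oplus H^2(Z)\,e\oplus\RR\,e^2\, ,
\end{gather*}
where classes on $Z$ are pulled back to $\widetilde Z$. As $H^2(Y)\to H^2(Z)$ is
injective, there is no quadratic relation involving $e$. So $\widetilde Y$ has
property (1).

Let $X\subset\widetilde Y$ be the intersection of six general very ample divisors
of a class $\kappa$. By the Lefschetz hyperplane theorem, $X$ is simply connected,
and $H^i(\widetilde Y)\to H^i(X)$ is bijective for $i\leq 3$ and injective for $i=4$.
Hence $X$ has property (1), and the classes $j_*p_\nu$, $j_*q_\nu$ give a basis of
$H^3(X)$.

The divisor $\widetilde Z$ is a $\PP^7$-bundle over $Z$, and $\zeta=-j^*e$ is its
relative hyperplane class. Write $j^*\kappa=\eta+\mu\zeta$, where $\mu>0$ and $\eta$
comes from $H^2(Y)$. For $\alpha,\beta\in H^1(Z)$ and $\xi\in H^2(\widetilde Y)$, we have
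$$
\int_X\xi\cdot j_*\alpha\cdot j_*\beta\,=\,
\pm\int_{\widetilde Z}j^*\xi\cdot\alpha\beta\,\zeta\,(\eta+\mu\zeta)^6\, ,
$$
with a sign independent of $\xi$, $\alpha$ and $\beta$. If $\xi\in H^2(Y)$, the
right-hand side is $\pm\mu^6\int_Z\xi\alpha\beta$. If $\xi=e$, it is
$\int_Z\eta'\alpha\beta$, where $\eta'$ is a fixed linear combination of $\eta$ and of
the first Chern class $c_1(Y)|_Z+K_Z$ of the normal bundle of $Z$. Since $K_Z$ is a
multiple of $h_Z$, the class $\eta'$ comes from $H^2(Y)$.

We now change the basis of $H^2(X)$. Subtract from $e$ a class in $H^2(Y)$ which
has the same form on $H^3(X)$. Replace $h$ and $g$ by suitable linear combinations
of $h$ and $g$, and rescale the letters. By \eqref{eqn:types}, we can achieve (2)
in this way. These changes do not affect (1).
\end{proof}

\medskip

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Take a system as in Proposition \ref{prop:encode}, and let $X$ be the fourfold
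given by Proposition \ref{prop:realize}. We denote the dual basis of $H_2(X)$ by
the same letters as the basis of $H^2(X)$.

The relations of $U$ are the symmetric tensors which annihilate the kernel in
(1). They are spanned by the squares of all the basis elements, and by the
anticommutators of all pairs of basis elements other than pairs of letters of
one alphabet. Hence
$$
U\,=\,\textstyle\bigwedge(h,g,e)\otimes T_\SA\otimes T_\SB\, ,\qquad
U(t)\,=\,(1+t)^3\,T(t)\, .
$$
Over each of the three tensor factors, $\RR$ has a resolution by free modules of
finite rank. So $\Ext_U(\RR,U)$ is the tensor product of the corresponding $\Ext$
groups of the factors. Each alphabet has at least two letters, so
$\Ext^0_{T_\SA}(\RR,T_\SA)$ and $\Ext^0_{T_\SB}(\RR,T_\SB)$ vanish. Therefore
$\Ext^i_U(\RR,U)=0$ for $i=0,1$, and Proposition \ref{prop:formula} applies.

Identify $H_5(X)$ with $H^3(X)$, and $H_3(X)$ with the dual of $H^3(X)$. By
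\eqref{eqn:K} and property (2), the module $\SH_3$ is the sum of two copies of
$U^a/\,U^a(h\Id+gB+F)$. Lemma \ref{lem:cokernel} and Proposition
\ref{prop:encode} now give
\begin{equation}\label{eqn:H3}
\SH_3(t)\,-\,4(1+t)\,Q(t)\,\in\,\QQ(t)\, .
\end{equation}
Substituting in \eqref{eqn:formula}, we obtain $1/P_X=\alpha+\beta\,Q$, where
$\alpha\in\QQ(t)$ and
\begin{equation}\label{eqn:beta}
\beta(t)\,=\,-\,\frac{4\,t^2}{(1+t)\,T(t)}\, .
\end{equation}
This proves the theorem for $n=4$. For $n>4$ take $X\times\PP^{n-4}$, whose series
is $P_X(t)\,(1+t)/(1-t^{2n-8})$.
\hfill$\square$

\section{Transcendental K\"ahler and Sasakian examples}\label{sec:examples}

We need two known results. The first is a special case of the computation of
Garland and Lepowsky \cite{GL}. For the Lie algebra
$\mathfrak n=\mathfrak{sl}_3\otimes z\,\QQ[z]$, graded by the powers of $z$, the
group $H_1(\mathfrak n)$ is concentrated in degree one and $H_2(\mathfrak n)$ in
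degree two. So the enveloping algebra $Q_0$ of $\mathfrak n$ is quadratic. It has
$8$ generators and $20$ relations, and its Hilbert series is
$$
Q_0(t)\,=\,\prod_{k\geq 1}(1-t^k)^{-8}\, .
$$
The second is the theorem of Nesterenko \cite{Ne}: if $q$ is algebraic and
$0<|q|<1$, then the values of the Eisenstein series $E_2$, $E_4$, $E_6$ at $q$ are
algebraically independent. Since $E_4^3-E_6^2=1728\,q\,Q_0(q)^{-3}$, the number
$Q_0(q)$ is transcendental for every such $q$. In particular, the series $Q_0(t)$
is not algebraic.

\begin{theorem}\label{thm:transcendental}
For every $n\geq 4$ there is a simply connected smooth complex projective variety
$X$ of dimension $n$ such that:
\begin{enumerate}
\item the series $P_X(t)$ is transcendental over $\QQ(t)$,
\item the number $\gamma(X)=\limsup_i\,(\rank\pi_i(X))^{1/i}$ is transcendental.
\end{enumerate}
There is also a simply connected compact regular Sasakian manifold of dimension
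$2n+1$ with these two properties.
\end{theorem}

\begin{proof}
Let $X$ be the variety constructed from $Q_0$ in the proof of Theorem
\ref{thm:main}. Then (1) holds because $\beta\neq 0$. A factor $\PP^{n-4}$ changes
only finitely many of the ranks of the homotopy groups, so in proving (2) we may
assume that $n=4$.

Let $r<1$ be the radius of convergence of the rational function $T(t)$. It is
also that of $U(t)$. The series $D(t)$ in \eqref{eqn:free} has non-negative
coefficients and $D(0)=0$. It converges for $|t|<r$, since each $\SH_p$ is a
subquotient of a free $U$-module of finite rank. By the proof of Lemma
\ref{lem:cokernel}, its coefficients are at least those of $t^2\,T(t)$. Hence
$D(t)\to\infty$ as $t\to r^-$, and there is a unique $t_0\in(0,r)$ with $D(t_0)=1$.
By \eqref{eqn:free}, $t_0$ is the radius of convergence of $P_X$.

By the Milnor--Moore theorem,
$$
P_X(t)\,=\,\prod_{i\ \mathrm{odd}}(1+t^i)^{\rank\pi_{i+1}(X)}
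\prod_{i>0\ \mathrm{even}}(1-t^i)^{-\rank\pi_{i+1}(X)}\, .
$$
For $0<t<1$, this product converges if and only if $\sum_i\rank\pi_i(X)\,t^i$ does.
Therefore $\gamma(X)=1/t_0$.

The function $1/P_X=\alpha+\beta\,Q_0$ is holomorphic at $t_0$ and vanishes there.
By \eqref{eqn:beta}, $\beta$ is finite and non-zero at $t_0$, and $Q_0$ is
holomorphic in the unit disc. So $\alpha$ is finite at $t_0$, and
$Q_0(t_0)=-\alpha(t_0)/\beta(t_0)$. If $t_0$ were algebraic, then $Q_0(t_0)$ would be
algebraic, contradicting Nesterenko's theorem. This proves (2).

Finally, for any $n\geq 4$, let $M$ be the circle bundle over $X$ whose Euler class
is an indivisible ample class. Then $M$ is a simply connected regular Sasakian
manifold, and $\Omega X\simeq S^1\times\Omega M$. Thus $P_M(t)=P_X(t)/(1+t)$ and
$\gamma(M)=\gamma(X)$.
\end{proof}

Two power series are called \emph{rationally related} if one is obtained from
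the other by an invertible fractional linear transformation with coefficients in
$\QQ(t)$. Anick and Gulliksen \cite{AG} proved that the loop space series of a
simply connected finite complex is rationally related to the Hilbert series of
some quadratic algebra over $\QQ$. Together with Theorem \ref{thm:main}, this gives
the following answer to question (2) of the introduction.

\begin{corollary}\label{cor:all}
For every simply connected finite complex $K$ there is a simply connected smooth
projective fourfold $X$ such that $P_X$ is rationally related to $P_K$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:transcendental} fails for $n\leq 2$. The series of $\PP^1$ and
$\PP^2$ are rational, and a simply connected closed $4$-manifold with $b_2\geq 2$
has series $1/(1-b_2t+t^2)$. Our method does not apply when $n=3$, since
$H^5(X)=0$ for a simply connected threefold. We do not know whether $P_X$ is
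rational for all simply connected compact K\"ahler threefolds.
\end{remark}

\end{document}
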